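\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Bulk-interface systems in $L^\infty$]{Well-posedness in $L^\infty$ for nonlinear dissipative bulk-interface systems in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nonlinear bulk-interface systems with coupled interface diffusion are well-posed for bounded measurable initial values, in every dimension, for Lipschitz geometries and for coefficients that are only measurable in time and space. Bounded weak solutions are unique, become H\"older continuous, and depend Lipschitz continuously on the initial value in the supremum norm. They are global if the reactions preserve bounds. For the unforced system with positive transmission, the Lipschitz estimate is uniform in time. The result is sharp in the Lebesgue scale: for uniformly elliptic, globally Lipschitz coefficients, uniqueness persists in $L^p$ if $p$ is large in terms of the ellipticity, but there is a counterexample for every fixed $p<\infty$.
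\end{abstract}

\maketitle

\section{Introduction}

We study quasilinear systems in which diffusion in two bulk domains interacts with diffusion on a common interface. They come from the gradient structures of Glitzky and Mielke \cite{GM,Mielke}. Disser \cite[Theorem~3.1]{Disser} proved global existence and uniqueness in dimensions $d=2,3$, for a $C^1$-interface and for initial values in a trace space of H\"older continuous functions. For $d=3$, her theorem also assumes that each bulk diffusivity is a continuous scalar function times a uniformly continuous matrix that is independent of the solution. Uniqueness is obtained in a maximal regularity class.

Our main result, Theorem \ref{thm:main}, removes all of these restrictions. It holds for every $d\ge2$, Lipschitz interfaces, measurable anisotropic coefficients and bounded measurable initial values, and it gives uniqueness among all bounded weak solutions. Theorem \ref{thm:Lp} shows that $L^\infty$ cannot be replaced by any fixed $L^p$, $p<\infty$. In particular, uniqueness can fail in the energy space.

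\subsection{Model equations}

Two disjoint bounded domains $\Omega_\pm\subset\R^d$ meet along an interface $\Gamma$. The outer normals of these three sets are $\nu_\pm,\nu_\Gamma$. On $J_T=(0,T)$, the unknown $u=(u_+,u_-,u_\Gamma)$ satisfies
\begin{equation}\label{eq:bulk}
\left\{\begin{aligned}
\dot u_\pm-\dv(k_\pm(u_\pm)\nabla u_\pm)&=f_\pm(u_\pm)&&\text{in }\Omega_\pm,\\
k_\pm(u_\pm)\nabla u_\pm\cdot\nu_\pm&=\tilde g_\pm(u)&&\text{on }\Gamma,\\
k_\pm(u_\pm)\nabla u_\pm\cdot\nu_\pm&=h_\pm(u_\pm)&&\text{on }\partial\Omega_\pm\setminus\Gamma,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{eq:int}
\left\{\begin{aligned}
\dot u_\Gamma-\dv_\Gamma(k_\Gamma(u)\nabla_\Gamma u_\Gamma)&=\tilde f_\Gamma(u)&&\text{in }\Gamma,\\
k_\Gamma(u)\nabla_\Gamma u_\Gamma\cdot\nu_\Gamma&=h_\Gamma(u_\Gamma)&&\text{on }\partial\Gamma.
\end{aligned}\right.
\end{equation}
The sources on $\Gamma$ consist of reaction and transmission terms,
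\begin{align*}
\tilde g_\pm(u)&=g_\pm(u)-m_\pm(u)(u_\pm-u_\Gamma)-m_\Gamma(u)(u_\pm-u_\mp),\\
\tilde f_\Gamma(u)&=f_\Gamma(u)+m_+(u)(u_+-u_\Gamma)+m_-(u)(u_--u_\Gamma).
\end{align*}
The diffusion matrices $k$, the transmission coefficients $m\ge0$ and the forces $f,g,h$ may also depend on $(t,x)$. We call the system \emph{unforced} if $f=g=h=0$. The main difficulty is that $k_\Gamma$ depends on the traces of $u_\pm$, so the equations are coupled in their principal parts.

\subsection{Applications and related results}

\begin{itemize}
\item Heat conduction through a thin plate \cite{Mielke,Disser} is covered for composite materials with temperature-dependent anisotropy and for plates with edges. The initial temperature may jump. The entropic choices $k_+=u_+^{-2}$, $m_+=u_+^{-2}u_\Gamma^{-1}$, and slow or fast diffusion $k_+=u_+^{\rho-1}$, are admissible for initial values bounded away from zero.
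\item Volume-surface reactions with nonlinear diffusion were treated in \cite{Disser19} by the method of \cite{Disser}. Theorem \ref{thm:main} applies to such reactions in every dimension, see the examples after Definition \ref{def:box}. The more recent results on mass-controlled systems \cite{MT} and on renormalised solutions \cite{HT} go in a different direction. They allow reactions without a comparison principle, but their diffusion is linear.
\item For non-smooth quasilinear bulk problems, Griepentrog and Recke \cite{GR} obtained local well-posedness in H\"older spaces in any dimension, using Sobolev--Morrey spaces. Bounded data are critical for the parabolic scaling and lie outside such a theory. For a scalar equation on $\R^n$ with uniformly continuous coefficients, Auscher and Bechtel \cite{AB} proved uniqueness for bounded uniformly continuous data and existence for bounded data. They list systems, and uniqueness for bounded data, among their open problems.
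\end{itemize}

\subsection{Functional analytic setting}

The proof in \cite{Disser} needs an elliptic isomorphism from $W^{1,q}$ to $W_0^{-1,q}$ with $q>d$. For measurable coefficients and $d\ge3$, this fails by Meyers' example \cite{Meyers}. We work with bounded solutions of finite energy instead. For a single equation on a bounded domain, uniqueness in this class follows from the $L^1$-method \cite{CR,Otto}. That method does not close for \eqref{eq:int}. If $w=u-v$ is the difference of two solutions, the flux of $w_\Gamma$ contains terms of size $|w_\pm||\nabla v_\Gamma|$, which need not be small where $w_\Gamma$ is small.

We therefore estimate $w$ in $L^\infty$. Each component solves a linear equation with a drift of size $|\nabla v|$. For positive times, this drift satisfies a subcritical Morrey bound, as in \cite{GR}. Near $t=0$ it only satisfies a Carleson measure bound, as in \cite{AMP,AB}, and it does not become small on short time intervals. The central step, Proposition \ref{prop:key}, is a supremum bound for such drifts without any smallness. We obtain it by localising the $L^1$-method on a length that is a large multiple of $\sqrt t$. The bound is applied first in the bulk and then on the interface. The argument closes because $u_\Gamma$ acts on the bulk only through terms of lower order.

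\subsection*{Outline}

Section \ref{sec:ass} fixes the assumptions and provides local linear estimates. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:stab} concerns stability for large times. Section \ref{sec:ext} treats unbounded initial values and contains the counterexamples.

\section{Basic assumptions and linear framework}\label{sec:ass}

\subsection{Assumptions on geometry and coefficients}

The index $i$ runs over $\{+,-,\Gamma\}$. We set $\omega_\pm=\Omega_\pm$, $\omega_\Gamma=\Gamma$, $n_\pm=d$ and $n_\Gamma=d-1$.

\begin{assumption}\label{ass:geo}
Let $d\ge2$, let $\Omega_\pm\subset\R^d$ be disjoint bounded domains and let $\emptyset\ne\Gamma\subset\partial\Omega_+\cap\partial\Omega_-$. Each $\overline{\omega_i}$ is a Lipschitz manifold with interior $\omega_i$ and possibly empty boundary $\partial\omega_i$. That is, with the Euclidean distance, it is locally bi-Lipschitz equivalent to $(-1,1)^{n_i}$ or to $(-1,1)^{n_i-1}\times[0,1)$.
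\end{assumption}

Integrals refer to the Hausdorff measure of the appropriate dimension, gradients on $\Gamma$ are tangential, and suprema and oscillations are essential ones. The usual embedding, trace and compactness theorems hold on $\omega_i$, as one sees in charts. Upper and lower bounds of a Sobolev function pass to its trace. We omit trace operators from the notation.

\begin{assumption}\label{ass:coef}
Let $I\subset\R$ be an open interval. The functions $k,m,f,g,h$ are measurable in $(t,x)$, $t>0$, and are defined for states $\xi\in I$ or $\xi\in I^3$ as indicated in \eqref{eq:bulk}--\eqref{eq:int}. For every compact interval $K\subset I$, the following holds for a.e.\ $(t,x)$ and all states $\xi,\xi'$ with components in $K$. The constants and majorants may depend on $K$.
\begin{enumerate}
\item There are $\underline k,\overline k>0$ with $|k_i(\xi)|\le\overline k$ and $\zeta\cdot k_i(\xi)\zeta\ge\underline k|\zeta|^2$ for all vectors $\zeta$ tangent to $\omega_i$. Symmetry is not required.
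\item There is $\overline m$ with $0\le m_i(\xi)\le\overline m$.
\item There is $\Lambda$ with $|k_i(\xi)-k_i(\xi')|+|m_i(\xi)-m_i(\xi')|\le\Lambda|\xi-\xi'|$.
\item Each $F\in\{f_i,g_i,h_i\}$ satisfies
\[
|F(t,x,\xi)|\le\mu_F(x),\qquad |F(t,x,\xi)-F(t,x,\xi')|\le\mu_F(x)|\xi-\xi'|
\]
with $\mu_F\in L^s$, $s\ge1$, on the set where $F$ is prescribed. Here $s>n_i/2$ for $f_i$, and $s>n_i-1$ for $g_i$ and $h_i$.
\end{enumerate}
\end{assumption}

Both assumptions are in force throughout the paper.

\subsection{Weak formulation}

Let $\mathrm L^p=\prod_iL^p(\omega_i)$, with the norm $\|\cdot\|_p$ of $L^p$ on the disjoint union. Let $\mathrm W^{1,2}=\prod_iW^{1,2}(\omega_i)$, with norm $\|\cdot\|_{1,2}$. The energy space is
\[
\mathrm E_T=L^2(J_T;\mathrm W^{1,2})\cap W^{1,2}(J_T;(\mathrm W^{1,2})')\hookrightarrow C([0,T];\mathrm L^2).
\]
We collect the terms of lower order in the functionals
\begin{align*}
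\mathcal R_\pm(u)(\varphi)&=\int_{\Omega_\pm}f_\pm(u_\pm)\varphi+\int_\Gamma\tilde g_\pm(u)\varphi+\int_{\partial\Omega_\pm\setminus\Gamma}h_\pm(u_\pm)\varphi,\\
\mathcal R_\Gamma(u)(\varphi)&=\int_\Gamma\tilde f_\Gamma(u)\varphi+\int_{\partial\Gamma}h_\Gamma(u_\Gamma)\varphi.
\end{align*}

\begin{definition}
A bounded weak solution on $J_T$ is a function $u\in\mathrm E_T$ whose components take values in a compact subset of $I$, such that for a.e.\ $t$ and all $i$,
\begin{equation}\label{eq:weak}
\langle\dot u_i,\varphi\rangle+\int_{\omega_i}k_i(u)\nabla u_i\cdot\nabla\varphi=\mathcal R_i(u)(\varphi),\qquad\varphi\in W^{1,2}(\omega_i).
\end{equation}
\end{definition}

Write $W_0^{-1,q}(\omega)=(W^{1,q'}(\omega))'$ and $q_i=\max(2,\frac{n_i}{1-\sigma})$. By the embedding and trace theorems, we can fix $\sigma\in(0,\frac12]$, depending on the exponents in Assumption \ref{ass:coef}(4), such that
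\begin{equation}\label{eq:R}
\|\mathcal R_i(u)\|_{W_0^{-1,q_i}}\le C_K,\qquad
\|\mathcal R_i(u)-\mathcal R_i(v)\|_{W_0^{-1,q_i}}\le C_K\|u-v\|_\infty
\end{equation}
for all $u,v\in\mathrm W^{1,2}$ with values in $K$. For the unforced system we take $\sigma=\frac12$. Put $D\varphi=(\varphi,\nabla\varphi)$. Every functional in $W_0^{-1,q}(\omega)$ has the form $\varphi\mapsto\int_\omega G\cdot D\varphi$ with $G\in L^q$ of comparable norm. Choosing the representative of least norm preserves measurability in time.

Finite energy near $t=0$ is no restriction. If $u$ has values in $K$ and solves \eqref{eq:weak} on every interval $(\tau,T)$, $\tau>0$, then testing with $u$ gives bounds independent of $\tau$, so $u\in\mathrm E_T$.

The unforced system reads $\langle\dot u,\varphi\rangle+\mathfrak a_u(u,\varphi)=0$, where
\begin{align*}
\mathfrak a_u(\psi,\varphi)={}&\sum_i\int_{\omega_i}k_i(u)\nabla\psi_i\cdot\nabla\varphi_i+\int_\Gamma m_\Gamma(u)(\psi_+-\psi_-)(\varphi_+-\varphi_-)\\
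&+\sum_\pm\int_\Gamma m_\pm(u)(\psi_\pm-\psi_\Gamma)(\varphi_\pm-\varphi_\Gamma).
\end{align*}

\begin{definition}\label{def:box}
A box $\mathrm B=\prod_i[l_i,L_i]\subset I^3$ is invariant if, for each $i$, the source functions appearing in $\mathcal R_i$ are nonnegative at all $\xi\in\mathrm B$ with $\xi_i=l_i$, and nonpositive at all $\xi\in\mathrm B$ with $\xi_i=L_i$.
\end{definition}

For the unforced system, every cube in $I^3$ is invariant. For the Allen--Cahn terms in \cite[Corollary~3.6]{Disser}, the cubes $[-L,L]^3$ are invariant for large $L$. Finally, suppose that $m=0$, $I=(0,\infty)$, and that the only sources are
\[
g_+=-a(u_+^a-\kappa u_\Gamma^b),\qquad f_\Gamma=b(u_+^a-\kappa u_\Gamma^b),\qquad a,b,\kappa>0.
\]
Then every box with $l_+^a=\kappa l_\Gamma^b$ and $L_+^a=\kappa L_\Gamma^b$ is invariant.

\subsection{Local estimates for linear equations}

Let $(\omega,n,q)$ be one of the triples $(\omega_i,n_i,q_i)$. Let $a(t,x)$ be a measurable matrix field with the bounds $\underline k,\overline k$. For square integrable $G$, we consider solutions of finite energy of
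\begin{equation}\label{eq:lin}
\langle\dot w,\varphi\rangle+\int_\omega a\nabla w\cdot\nabla\varphi=\int_\omega G\cdot D\varphi,\qquad\varphi\in W^{1,2}(\omega).
\end{equation}
By Lions' theorem, there is exactly one for every initial value in $L^2(\omega)$. In this subsection, constants depend only on $\omega,\underline k,\overline k,\sigma$. For $z=(t,x)$, $x\in\omega$, and $0<r\le1$, let
\begin{gather*}
B_r(x)=\{y\in\omega:|y-x|<r\},\qquad Q_r(z)=(t-r^2,t)\times B_r(x),\\
[G]_{z,r}=\Bigl(r^{-n}\int_{Q_r(z)}|G|^2\Bigr)^{1/2}.
\end{gather*}
The measure of $B_r(x)$ is comparable to $r^n$. Cylinders are always assumed to lie in the time interval on which \eqref{eq:lin} holds. Testing with $w-c$, $c\in\R$, times the square of a spatial cut-off gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\begin{aligned}
\int_{Q_r(z)}|\nabla w|^2\le{}&C\int_{B_{2r}(x)}|w(t-r^2)-c|^2\\
&+C\int_{t-r^2}^t\int_{B_{2r}(x)}\bigl(r^{-2}|w-c|^2+|G|^2\bigr).
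\end{aligned}
\end{equation}

We use the De Giorgi--Nash--Moser theorem in the following form. There is $\alpha_0\in(0,1)$, depending only on the geometry and $\underline k,\overline k$, such that $G=0$ on $Q_r(z)$ implies
\begin{equation}\label{eq:DGNM}
\sup_{Q_{r/2}(z)}|w|\le C\fint_{Q_r(z)}|w|,\qquad
\osc_{Q_\rho(z)}w\le C\Bigl(\frac\rho r\Bigr)^{\alpha_0}\sup_{Q_r(z)}|w|\quad(\rho\le r).
\end{equation}
Indeed, in a chart and after even reflection at the boundary, the equation becomes $\varrho(x)\dot w=\dv(\tilde a\nabla w)$. Here $\tilde a$ is bounded and elliptic, and the Jacobian $\varrho$ lies between two positive constants. The interior estimates are due to \cite{Nash,Moser,AS} for $\varrho=1$; see \cite{LSC} for general measures and non-symmetric time-dependent coefficients. A covering by chart cylinders gives \eqref{eq:DGNM}. From now on, $\alpha=\frac12\min(\alpha_0,\sigma)$.

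The next lemma is a pointwise potential estimate. It is proved by the familiar comparison on dyadic cylinders, cf.\ \cite{DM}.

\begin{lemma}\label{lem:pot}
If $w$ solves \eqref{eq:lin}, then for a.e.\ $z$ and all admissible $r$,
\[
|w(z)|\le C\fint_{Q_r(z)}|w|+C\sum_{j\ge0}[G]_{z,2^{-j}r}.
\]
\end{lemma}

\begin{proof}
Put $Q^j=Q_{2^{-j}r}(z)$ and $p_j=[G]_{z,2^{-j}r}$. On the time interval of $Q^j$ and on all of $\omega$, let $e_j$ solve \eqref{eq:lin} with datum $1_{Q^j}G$ and initial value zero. The energy estimate gives $\fint_{Q^j}|e_j|\le Cp_j$. The function $w_j=w-e_j$ solves the homogeneous equation in $Q^j$. By \eqref{eq:DGNM},
\[
\sup_{Q^1}|w_0|\le C\fint_{Q^0}|w|+Cp_0,\qquad
\sup_{Q^{j+2}}|w_{j+1}-w_j|\le C(p_j+p_{j+1}).
\]
Hence $\fint_{Q^{j+1}}|w|\le\sup_{Q^{j+1}}|w_j|+Cp_j$ is bounded by the asserted expression for every $j$. Let $j\to\infty$ at a Lebesgue point for the parabolic metric.
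\end{proof}

\begin{lemma}\label{lem:reg}
Let $w$ solve \eqref{eq:lin}. Write $\|G\|=\sup_t\|G(t)\|_{L^q(\omega)}$, where $t$ runs over the time interval in question.
\begin{enumerate}
\item If $l\le w(0)\le L$ and $T\le1$, then on $J_T\times\omega$,
\[
l-CT^{\sigma/2}\|G\|\le w\le L+CT^{\sigma/2}\|G\|.
\]
\item If $2r\le R\le1$ and $M=\sup_{Q_R(z)}|w|+R^\sigma\|G\|$, then
\[
\osc_{Q_r(z)}w+[\nabla w]_{z,r}\le CM(r/R)^\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $G=0$, test with $(w-L)^+$ and $(l-w)^+$. By linearity it remains to consider $w(0)=0$. Extend $w$ and $G$ by zero to negative times. H\"older's inequality gives
\[
[G]_{z,r}\le Cr^{\sigma-1}\min(r,\sqrt T)\|G\|,
\]
and the sum over $r=2^{-j}$ is at most $CT^{\sigma/2}\|G\|$. The energy estimate gives $\|w(t)\|_{L^2}\le C\sqrt T\|G\|$. Now apply Lemma \ref{lem:pot} with radius $1$.

(2) Let $r\le R$ and $\rho=\sqrt{rR}$. Let $e$ solve \eqref{eq:lin} on $(t-\rho^2,t)$ with initial value zero. By (1), $|e|\le CM(\rho/R)^\sigma$. By \eqref{eq:DGNM}, $\osc_{Q_r(z)}(w-e)\le CM(r/\rho)^{\alpha_0}$. This proves the oscillation bound for all $r\le R$. The gradient bound follows from \eqref{eq:cacc}.
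\end{proof}

\section{Global existence and uniqueness}\label{sec:main}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:geo} and \ref{ass:coef} hold, and let $u^0\in\mathrm L^\infty$ take values in a compact subset of $I$.
\begin{enumerate}
\item[(i)] There are $T_*\in(0,\infty]$ and a function $u$ with $u(0)=u^0$ that is a bounded weak solution on $J_T$ for all $T<T_*$. Every bounded weak solution with initial value $u^0$ is a restriction of $u$.
\item[(ii)] If $T_*<\infty$, then $u$ leaves every compact subset of $I$. If $l_i\le u_i^0\le L_i$ for an invariant box, then $T_*=\infty$ and $l_i\le u_i\le L_i$ for all times. In particular, solutions of the unforced system are global.
\item[(iii)] Any two bounded weak solutions $u,v$ on $J_T$ with values in a compact interval $K\subset I$ satisfy
\begin{equation}\label{eq:lip}
\|u(t)-v(t)\|_\infty\le Ce^{Ct}\|u(0)-v(0)\|_\infty,\qquad0\le t\le T.
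\end{equation}
\item[(iv)] For such a solution, $x,y\in\omega_i$ and $0<s\le t\le T$,
\begin{equation}\label{eq:hoelder}
|u_i(t,x)-u_i(s,y)|\le C\Bigl(\frac{|x-y|+\sqrt{t-s}}{\min(1,\sqrt t)}\Bigr)^\alpha.
\end{equation}
If $u^0$ is H\"older continuous, then each $u_i$ is H\"older continuous on $[0,T]\times\overline{\omega_i}$.
\end{enumerate}
The constants $C$ and $\alpha>0$ depend only on the geometry and on the data of Assumption \ref{ass:coef} for $K$.
\end{thm}

For forces as in Assumption \ref{ass:coef}, the solutions constructed in \cite{Disser} are bounded weak solutions, so they coincide with ours. The abstract right-hand sides on a trace space that are also allowed in \cite{Disser} are not considered here.

We proceed in four steps:
\begin{enumerate}
\item existence by truncation of the coefficients,
\item H\"older and Morrey bounds,
\item a supremum bound for linear equations with critical drift,
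\item comparison of two solutions and end of the proof.
\end{enumerate}

\subsection*{(1) Existence by truncation}

Fix a box $\mathrm B\subset I^3$ and $T>0$. In $k$ and in $\mathcal R$, replace each argument $u_i$ by its projection onto $[l_i,L_i]$. Let
\[
Z=L^2\Bigl(J_T;\prod_iL^2(\omega_i)\times L^2(\partial\omega_i)\Bigr).
\]
The map $\mathrm E_T\to Z$ that sends a function to itself and its traces is compact. This follows from the Aubin--Lions lemma and $\|\varphi\|_{L^2(\partial\omega)}^2\le C\|\varphi\|_{L^2(\omega)}\|\varphi\|_{W^{1,2}(\omega)}$.

For $\zeta\in Z$, evaluate the truncated $k$ and $\mathcal R$ at $\zeta$, using the boundary components of $\zeta$ in place of traces. Let $\mathcal T\zeta$ solve the resulting three linear equations with initial value $u^0$. The range of $\mathcal T$ is bounded in $\mathrm E_T$. If $\zeta_j\to\zeta$ in $Z$, then along any a.e.\ convergent subsequence, dominated convergence shows that every weak limit of $\mathcal T\zeta_j$ in $\mathrm E_T$ equals $\mathcal T\zeta$. So $\mathcal T\colon Z\to Z$ is continuous with relatively compact range. Schauder's theorem provides a solution $u$ of the truncated system.

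Suppose that $\mathrm B$ is invariant and $l_i\le u_i^0\le L_i$. Then the truncated functional satisfies $\mathcal R_i(u)((u_i-L_i)^+)\le0$, so testing gives $u_i\le L_i$. In the same way $u_i\ge l_i$. The truncation is inactive, and $u$ is a bounded weak solution on the arbitrary interval $J_T$.

In general, let $l\le u_i^0\le L$ with $K=[l-\tau,L+\tau]\subset I$, $\tau>0$, and take $\mathrm B=K^3$. By \eqref{eq:R} and Lemma \ref{lem:reg}(1), $u$ has values in $K$ if $T\le1$ and $C_KT^{\sigma/2}\le\tau$. This gives a local solution, with an existence time that depends on $u^0$ only through $l$ and $L$.

\subsection*{(2) H\"older and Morrey bounds}

Each component of a bounded weak solution solves \eqref{eq:lin} with $\|G\|\le C_K$. Lemma \ref{lem:reg}(2) with $R=\min(1,\sqrt t)$ gives \eqref{eq:hoelder}. Moreover,
\begin{equation}\label{eq:morrey}
[\nabla u_i]_{z,r}\le C(r/\sqrt t)^\alpha,\qquad z=(t,x),\quad0<r\le\sqrt t\le1.
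\end{equation}
For $r\le\sqrt t/4$, this is Lemma \ref{lem:reg}(2) with $R=\sqrt t/2$. For the remaining $r$, use \eqref{eq:cacc} with radius $\sqrt t$.

Now let $u_i^0\in C^\beta$, $0<\beta\le1$. For $0<\tau\le1$, inf-convolution gives a Lipschitz function $\psi$ with $|\psi-u_i^0|\le C\tau^\beta$ and $|\nabla\psi|\le C/\tau$. Lemma \ref{lem:reg}(1) for $u_i-\psi$, with $\tau=t^{\sigma/4}$, yields
\[
\|u_i(t)-u_i^0\|_{L^\infty}\le C\tau^\beta+Ct^{\sigma/2}/\tau\le Ct^{\beta\sigma/4},\qquad t\le1.
\]
Use this estimate if $t\le|x-y|+\sqrt{t-s}$, and \eqref{eq:hoelder} otherwise. This proves (iv).

\subsection*{(3) Linear equations with critical drift}

For Theorem \ref{thm:main} we only need the case $\gamma=0$ of the next result. Positive $\gamma$ will be used in Section \ref{sec:ext}. Set $N_*=(d+2)(1+\frac{d+2}\alpha)$.

\begin{prop}\label{prop:key}
Let $A\ge1$ and $0\le\gamma\le\frac1{4N_*}$. There are $T_0\in(0,1]$ and $C$, depending only on $\omega,\underline k,\overline k,\alpha,A$, with the following property. Let $T\le T_0$, and let $b\ge0$ satisfy
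\begin{equation}\label{eq:b}
[b]_{z,r}\le At^{-\gamma}(r/\sqrt t)^\alpha\qquad\text{for }z=(t,x)\in(0,T]\times\omega,\quad0<r\le\sqrt t.
\end{equation}
Let $w$ solve \eqref{eq:lin} on $J_T$ and be bounded on $(\tau,T)\times\omega$ for every $\tau>0$. If
\[
|w(0)|\le\eps\qquad\text{and}\qquad|G|\le(|w|+\eps)\,b
\]
for some $\eps>0$, then $\|w(t)\|_{L^\infty}\le C\eps\,t^{-N_*\gamma}$ for $0<t\le T$.
\end{prop}

\begin{proof}
By homogeneity, we may take $\eps=1$. The hypotheses pass to shorter intervals, so it suffices to treat $t=T$. Put
\[
W=|w|+1,\qquad\Phi=|\nabla w|+|G|,\qquad A_t=At^{-\gamma},\qquad N=1+\frac{n+2}\alpha.
\]
The constants $C,C_1,C_2$ in this proof do not depend on $A$, $\gamma$ or $T$.

\emph{A local bound.} Let $z_0=(t_0,x_0)\in(0,T]\times\omega$ and $\rho=\sqrt{t_0}/8$. We claim that
\begin{equation}\label{eq:whitney}
\sup_{Q_{2\rho}(z_0)}W\le CA_{t_0}^{N-1}\rho^{-n-2}\int_{Q_{4\rho}(z_0)}W.
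\end{equation}
For $z=(t,x)\in Q_{4\rho}(z_0)$, set
\[
\delta(z)=4\rho-\max(|x-x_0|,\sqrt{t_0-t}),\qquad S=\sup_{Q_{4\rho}(z_0)}\delta^{n+2}W.
\]
Since $t\ge3t_0/4$ on this cylinder, $S$ is finite and $A_t\le2A_{t_0}$. Let $0<\theta\le\frac12$ and $r=\theta\delta(z)$. Then $r\le\theta\sqrt t$, $Q_r(z)\subset Q_{4\rho}(z_0)$, and $\delta\ge\delta(z)/2$ on $Q_r(z)$. Lemma \ref{lem:pot} and \eqref{eq:b} give, for a.e.\ $z$,
\[
W(z)\le C\fint_{Q_r(z)}W+CA_{t_0}\theta^\alpha\sup_{Q_r(z)}W.
\]
Multiplying by $\delta(z)^{n+2}$, we obtain, with $C_1\ge1$,
\[
S\le C\theta^{-n-2}\int_{Q_{4\rho}(z_0)}W+C_1A_{t_0}\theta^\alpha S.
\]
The choice $\theta=(2C_1A_{t_0})^{-1/\alpha}$ proves \eqref{eq:whitney}.

\emph{The flux in a weighted $L^1$-norm.} By \eqref{eq:cacc} and \eqref{eq:b}, we have $[\Phi]_{z_0,\rho}\le CA_{t_0}\sup_{Q_{2\rho}(z_0)}W$. The Cauchy--Schwarz inequality and \eqref{eq:whitney} imply
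\begin{equation}\label{eq:fluxloc}
\int_{Q_\rho(z_0)}\Phi\le C\rho^{n+1}[\Phi]_{z_0,\rho}\le CA_{t_0}^N\rho^{-1}\int_{Q_{4\rho}(z_0)}W.
\end{equation}
Fix $x_*\in\omega$ and a length $R\in[\sqrt T,1]$, to be chosen below. Define
\[
\phi(x)=e^{-|x-x_*|/R},\qquad Y=\sup_{0\le t\le T}\int_\omega W(t)\phi<\infty.
\]
Then $|D\phi|\le2\phi/R$ and $\int_\omega\phi\le CR^n$. On balls of radius at most $\sqrt T$, the values of $\phi$ are comparable. Multiply \eqref{eq:fluxloc} by $\phi(x_0)$ and sum over a maximal $\rho$-separated set of points $x_0\in\omega$. The balls $B_\rho(x_0)$ cover $\omega$ and the balls $B_{4\rho}(x_0)$ have bounded overlap. Therefore
\[
\int_{63t_0/64}^{t_0}\int_\omega\Phi\phi\le CA_{t_0}^N\sqrt{t_0}\,Y.
\]
Since $N\gamma\le\frac14$, summation over $t_0=(63/64)^jT$, $j\ge0$, gives
\begin{equation}\label{eq:flux}
\int_0^T\!\!\int_\omega\Phi\phi\le CA_T^N\sqrt T\,Y.
\end{equation}

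\emph{The weighted mass.} Let $\eta(s)=\sqrt{1+s^2}$. Then $|\eta'|\le1$, $W\le2\eta(w)$ and $W^2\eta''(w)\le2$. Testing \eqref{eq:lin} with $\eta'(w)\phi$ gives
\[
\frac{d}{dt}\int_\omega\eta(w)\phi+\underline k\int_\omega\eta''(w)|\nabla w|^2\phi
\le\int_\omega\eta''(w)\,Wb\,|\nabla w|\,\phi+\frac CR\int_\omega\Phi\phi.
\]
By Young's inequality, the first term on the right is at most the second term on the left plus $C\int_\omega b^2\phi$. This last expression does not involve $w$, which is why $b$ need not be small. Cover $\omega$ by balls of radius $\sqrt T$ with bounded overlap and use \eqref{eq:b} with $t=T$, $r=\sqrt T$. This gives
\[
\int_0^T\!\!\int_\omega b^2\phi\le CA_T^2\int_\omega\phi\le CA_T^2R^n.
\]
We integrate in time and use \eqref{eq:flux} and $|w(0)|\le1$. With $C_2\ge1$, the result is
\[
Y\le CA_T^2R^n+C_2A_T^N\frac{\sqrt T}R\,Y.
\]
Choose $R=2C_2A_T^N\sqrt T$. Then $\sqrt T\le R\le2C_2A^NT^{1/4}\le1$ if $T_0$ is small. It follows that $Y\le CA_T^{2+nN}T^{n/2}$.

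Finally, apply \eqref{eq:whitney} at $z_0=(T,x_*)$. Since $\phi\ge e^{-1}$ on $B_{4\rho}(x_*)$,
\[
\sup_{Q_{2\rho}(z_0)}W\le CA_T^{N-1}T^{-n/2}Y\le CA_T^{(n+1)N+1}\le CA_T^{N_*}.
\]
The point $x_*$ was arbitrary, and continuity in $L^2$ extends the bound to time $T$.
\end{proof}

\subsection*{(4) Comparison of two solutions and proof of Theorem \ref{thm:main}}

Let $u,v$ be as in (iii) and let $w=u-v$. Then $w_i$ solves \eqref{eq:lin} with $a=k_i(u)$ and
\begin{equation}\label{eq:G}
G_i=\bigl(0,(k_i(v)-k_i(u))\nabla v_i\bigr)+H_i,
\end{equation}
where $H_i$ represents $\mathcal R_i(u)-\mathcal R_i(v)$. First let $T\le1$ be small, and put
\[
X=\sup_{t\le T}\|w(t)\|_\infty,\qquad\eps=\|w(0)\|_\infty+T^{\sigma/2}X.
\]
We may assume that $\eps>0$. By \eqref{eq:R}, for $r\le\sqrt t\le\sqrt T$,
\[
[H_i]_{z,r}\le CXr^\sigma\le C\eps\,(r/\sqrt t)^\alpha.
\]
Together with \eqref{eq:morrey}, this shows that $b_i=|\nabla v_i|+|H_i|/\eps$ satisfies \eqref{eq:b} with $\gamma=0$. The constant $A$ is independent of $T$, $u$ and $v$.

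In the bulk, $k_\pm$ depends on no unknown other than $u_\pm$. Hence $|G_\pm|\le C(|w_\pm|+\eps)b_\pm$, and Proposition \ref{prop:key} gives $|w_\pm|\le C\eps$. The same bound holds for the traces of $w_\pm$. Consequently
\[
|k_\Gamma(v)-k_\Gamma(u)|\le C(|w_\Gamma|+\eps),\qquad|G_\Gamma|\le C(|w_\Gamma|+\eps)b_\Gamma,
\]
and Proposition \ref{prop:key} on $\Gamma$ gives $|w_\Gamma|\le C\eps$. Altogether,
\[
X\le C\|w(0)\|_\infty+CT^{\sigma/2}X.
\]
The last term can be absorbed if $T\le T_1$, where $T_1$ depends only on the geometry and the data for $K$. Iteration over intervals of length $T_1$ proves \eqref{eq:lip}, and hence uniqueness.

The local solutions of Step (1) now combine to a maximal solution, which gives (i). If $T_*<\infty$ and $u$ stayed in a compact subset of $I$, then Step (1), started shortly before $T_*$, would extend $u$. The assertion on invariant boxes follows from Step (1) and uniqueness. This proves (ii) and completes the proof. \qed

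\section{Exponential decay to equilibrium and stability}\label{sec:stab}

For $\varphi\in\mathrm L^1$, let $\varphi^\infty=\bigl(\sum_i\int_{\omega_i}\varphi_i\bigr)/\sum_i|\omega_i|$ be its mean value. It is conserved by the unforced system, as testing with $(1,1,1)$ shows. Exponential convergence of $u(t)$ to $u^\infty$ in $\mathrm L^2$ is \cite[Theorem~4.1]{Disser}. We prove decay in the supremum norm, for the difference of any two solutions.

\begin{thm}\label{thm:stab}
Consider the unforced system and a compact interval $K\subset I$. Assume that two of the coefficients $m_+,m_-,m_\Gamma$ are bounded below by a positive constant for states in $K^3$. There are $C,\delta>0$ such that any two solutions with initial values in $K$ satisfy
\[
\|u(t)-v(t)-(u^\infty-v^\infty)\|_\infty\le Ce^{-\delta t}\|u^0-v^0\|_\infty,\qquad t\ge0.
\]
In particular, $\sup_{t\ge0}\|u(t)-v(t)\|_\infty\le C\|u^0-v^0\|_\infty$, and $u(t)\to u^\infty$ uniformly at an exponential rate.
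\end{thm}

\begin{proof}
Both solutions stay in $K$. We use the bulk-interface Poincar\'e inequality of \cite[Lemma~4.2]{Disser} in the form
\begin{equation}\label{eq:poinc}
\|\varphi-\varphi^\infty\|_{1,2}^2\le C\mathfrak a_u(\varphi,\varphi).
\end{equation}
It holds in our geometry by the usual compactness argument. Indeed, $\mathfrak a_u(\varphi,\varphi)$ uniformly controls the squared $L^2$-norms of the gradients and of two of the three jumps on $\Gamma$. These vanish only for multiples of $(1,1,1)$.

Put $w=u-v$, $\tilde w=w-w^\infty$ and $\tilde v=v-v^\infty$. Let $\eps=\|w(0)\|_\infty$ and $X(t)=\sup_{s\le t}\|w(s)\|_\infty$. Testing the equation for $v$ with $\tilde v$ and using \eqref{eq:poinc}, we find $\lambda>0$ such that $E(t)=e^{2\lambda t}\|\tilde v(t)\|_{1,2}^2$ satisfies $\int_0^\infty E\le C$. Next,
\[
\frac12\frac d{dt}\|\tilde w\|_2^2+\mathfrak a_u(\tilde w,\tilde w)=(\mathfrak a_v-\mathfrak a_u)(\tilde v,\tilde w)\le CX\|\tilde v\|_{1,2}\|\tilde w\|_{1,2}.
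\]
After decreasing $\lambda$, \eqref{eq:poinc} gives
\begin{equation}\label{eq:L2}
e^{2\lambda t}\|\tilde w(t)\|_2^2\le C\eps^2+C\int_0^tE(s)X(s)^2\,ds.
\end{equation}

The function $\tilde w_i$ solves \eqref{eq:lin} with the datum \eqref{eq:G}. For $t\ge1$ and $r\le\frac12$, Lemma \ref{lem:reg}(2) and \eqref{eq:R} give $[G_i]_{z,r}\le Cr^\alpha X(t)$. By Lemma \ref{lem:pot},
\begin{equation}\label{eq:smooth}
\|\tilde w(t)\|_\infty\le Cr^{-d/2}\sup_{t-1\le s\le t}\|\tilde w(s)\|_2+Cr^\alpha X(t),\qquad t>1.
\end{equation}
We have $|w^\infty|\le\eps$, and $X(1)\le C\eps$ by \eqref{eq:lip}. With a small fixed $r$, \eqref{eq:smooth} thus implies $X(t)\le C\eps+C\sup_{s\le t}\|\tilde w(s)\|_2$. Now \eqref{eq:L2} and Gronwall's lemma give $X\le C\eps$, and then $\|\tilde w(t)\|_2\le C\eps e^{-\lambda t}$. Inserting both bounds into \eqref{eq:smooth} with $r=\frac12e^{-\lambda t/d}$ proves the estimate. For the last assertion, take $v^0=u^\infty$.
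\end{proof}

\section{Unbounded initial values, extensions and concluding remarks}\label{sec:ext}

\subsection{The Lebesgue scale}

We call the coefficients \emph{uniform} if $I=\R$, the system is unforced, and the constants $\underline k,\overline k,\overline m,\Lambda$ do not depend on $K$. Then \eqref{eq:weak} makes sense for every $u\in\mathrm E_T$, and we speak of \emph{energy solutions}.

\begin{thm}\label{thm:Lp}
\leavevmode
\begin{enumerate}
\item[(i)] For uniform coefficients, every $u^0\in\mathrm L^2$ has an energy solution on every $J_T$. There is $p_0\in[2,\infty)$, depending only on the geometry and $\underline k,\overline k$, such that this solution is unique if $u^0\in\mathrm L^{p_0}$.
\item[(ii)] For every $d\ge2$ there is a geometry with flat interface that has the following property. For every $p\in[2,\infty)$, there are uniform coefficients with symmetric $k$ and an initial value in $\mathrm L^p$ with two different energy solutions.
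\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
Existence follows from the Schauder argument in Step (1), without truncation. One freezes only $k$ and $m$, and solves the linear system given by the nonnegative form $\mathfrak a_\zeta$.

Let $u$ be an energy solution and consider the linear evolution family of $\mathfrak a_{u(t)}$. It is contractive on $\mathrm L^\infty$: when a solution $\varphi$ is tested with $(\varphi-L)^+$, the terms containing $m$ are nonnegative by monotonicity. The same holds for the adjoint family, so both are also contractive on $\mathrm L^1$. Nash's inequality $\|\varphi\|_2^{2+4/d}\le C\|\varphi\|_{1,2}^2\|\varphi\|_1^{4/d}$ holds on $\mathrm W^{1,2}$. Hence Nash's argument \cite{Nash} bounds the adjoint family from $\mathrm L^1$ to $\mathrm L^2$ by $Ct^{-d/4}$ for $t\le1$. Duality and interpolation give
\begin{equation}\label{eq:ultra}
\|u(t)\|_\infty\le Ct^{-d/(2p)}\|u^0\|_p,\qquad0<t\le1,\quad p\ge2.
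\end{equation}

Recall that $\sigma=\frac12$. Set $\gamma=\frac1{16N_*}$ and $p_0=\frac d{2\gamma}$. Let $u,v$ be energy solutions with the same initial value in $\mathrm L^{p_0}$, and let $w=u-v$. By \eqref{eq:ultra}, $X(T)=\sup_{t\le T}t^\gamma\|w(t)\|_\infty$ is finite for $T\le1$. Moreover,
\[
\|\mathcal R_i(v(t))\|_{W_0^{-1,q_i}}\le Ct^{-\gamma},\qquad t^{-n_i/2}\int_{B_{2\sqrt t}(x)}|u_i^0|^2\le Ct^{-2\gamma}.
\]
The proof of \eqref{eq:morrey} therefore gives $[\nabla v_i]_{z,r}\le Ct^{-\gamma}(r/\sqrt t)^\alpha$. In \eqref{eq:G}, we now have
\[
\|H_i(t)\|_{L^{q_i}}\le C(1+\|v(t)\|_\infty)\|w(t)\|_\infty\le Ct^{-2\gamma}X(T).
\]
Since $\int_{t-r^2}^ts^{-4\gamma}\,ds\le Cr^2t^{-4\gamma}$, it follows that
\[
[H_i]_{z,r}\le Cr^{1/2}t^{-2\gamma}X(T)\le CT^{1/8}X(T)(r/\sqrt t)^\alpha.
\]

Suppose that $X(T)>0$ for all $T>0$. Proposition \ref{prop:key} in the bulk, with $\eps=T^{1/8}X(T)$, gives $|w_\pm(T)|\le CT^{1/16}X(T)$ for all small $T$. As $X$ is nondecreasing, the same bound holds for $w_\pm$ on all of $J_T$. Proposition \ref{prop:key} on $\Gamma$, with $\eps=T^{1/16}X(T)$, then gives $|w_\Gamma(T)|\le CX(T)$. Thus $X(T)\le CT^\gamma X(T)$ for all small $T$, which is impossible. So $u=v$ for small times. At later times both solutions are bounded, and Theorem \ref{thm:main} applies.
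\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to treat $d=2$. For $d>2$, one takes products with $(0,1)^{d-2}$ and extends the matrices by the identity. Let
\[
\Omega_\pm=\{|x|<1,\ \pm x_2>0\},\qquad\Gamma=(-1,1)\times\{0\},\qquad T=\tfrac18,
\]
and $0<\beta<\min(\frac12,\frac2p)$. We use polar coordinates $(r,\vartheta)$ in $\Omega_+$. The idea is that the gradient of a singular solution confines a perturbation to the region $r\le t$, where a bounded influx from $\Gamma$ is enough to sustain it.

\emph{A singular solution.} Put $v_+=-P\cos2\vartheta$, where $P=P_0+P_1$ and
\[
P_0=r^\beta(r^2+4t)^{-\beta},\qquad P_1=c(t)r^\beta,\qquad c(t)=(1-4t)(1+4t)^{-1-\beta}.
\]
With $s=r^2/(r^2+4t)\in[0,1]$, we have $r\partial_rP_0=\beta(1-2s)P_0$. Hence $\partial_rP=0$ at $r=1$, and
\[
(r\partial_r)^2P-r^2\partial_tP=\bigl(\beta^2(1-2s)^2+4\beta s^2\bigr)P_0+\bigl(\beta^2-r^2c'/c\bigr)P_1=:4\kappa P.
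\]
Since $0\le-c'/c\le14$ on $J_T$, the function $\kappa(t,r)$ lies between two positive constants. Let $k=e_r\otimes e_r+\kappa\,e_\vartheta\otimes e_\vartheta$, a matrix of the type used in \cite{Meyers}. Then $\dot v_+=\dv(k\nabla v_+)$, with zero conormal derivative on $\partial\Omega_+\setminus\{0\}$.

The gradient $|\nabla v_+|\le Cr^{\beta-1}t^{-\beta}$ is square integrable on $J_T\times\Omega_+$, and the flux through small arcs around $0$ tends to zero. So $v_+$ is an energy solution of this Neumann problem. Its initial value $-(r^{-\beta}+r^\beta)\cos2\vartheta$ lies in $L^p$, and $v_+\le0$ on $\Gamma$. For $r\le\sqrt t$ we have $s\le\frac15$, hence $r\partial_rP\ge\frac35\beta P$. With some $c_0>0$, this gives
\begin{equation}\label{eq:gradlow}
|\nabla v_+|\ge c_0r^{\beta-1}t^{-\beta}\ge\frac{c_0}{\max(r,t)}\qquad(r\le\sqrt t).
\end{equation}

\emph{A concentrated subsolution.} Define
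\[
\psi=\bigl(\min(1,t/r)^3-t^{3/2}\bigr)^+,\qquad
V=\begin{cases}-3\,(x_1/t,\ 2-x_2/t),&r<t,\\-3t^2r^{-2}e_r,&t<r<\sqrt t,\\0,&r>\sqrt t.\end{cases}
\]
Then $\{\psi>0\}=\{r<\sqrt t\}$, and $\psi\ge\frac12$ for $r<t$. The functions $\nabla\psi(t)$ and $\partial_t\psi(t)$ are bounded in $L^2(\Omega_+)$, and $\psi(t)\to0$ in $L^2$ as $t\to0$.

In the three regions, $\dv V$ equals $0$, $3t^2r^{-3}$ and $0$, so $\dv V\ge\partial_t\psi$ there. At $r=t$, the radial component of $V$ jumps upwards, from $-3-6\sin\vartheta(1-\sin\vartheta)$ to $-3$. At $r=\sqrt t$ it jumps upwards from $-3t$ to $0$. On $\Gamma$ we have $V\cdot\nu_+=6\chi$, where $\chi=1_{\{|x_1|<t\}}$. Therefore the functional
\[
\ell(\varphi)=6\int_\Gamma\chi\varphi-\int_{\Omega_+}(\partial_t\psi\,\varphi+V\cdot\nabla\varphi)
\]
is nonnegative for $\varphi\ge0$. It is bounded in $W_0^{-1,4}(\Omega_+)$, uniformly in $t$.

In the middle region,
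\[
|\nabla\psi|\le3/r,\qquad|V-\nabla\psi|=3t^3r^{-4}(1-r^2/t)\le3\psi/r.
\]
In the inner region, $\nabla\psi=0$ and $|V|\le C\psi$. By \eqref{eq:gradlow}, we obtain in all of $\Omega_+$
\[
|\nabla\psi|\le C|\nabla v_+|,\qquad|V-\nabla\psi|\le C\psi|\nabla v_+|.
\]
Let $\underline u=v_++\eps\psi$. For small $\eps>0$, we have $|\nabla\underline u|\ge\frac12|\nabla v_+|>0$ on $\{\psi>0\}$. For vectors $\zeta\ne0$ and $y$, the symmetric matrix
\[
|\zeta|^{-2}(y\otimes\zeta+\zeta\otimes y)-|\zeta|^{-4}(y\cdot\zeta)\,\zeta\otimes\zeta
\]
maps $\zeta$ to $y$ and has norm at most $3|y|/|\zeta|$. So there is a measurable symmetric field $S$ with
\[
S\nabla\underline u=\eps(V-\nabla\psi),\qquad|S|\le C\eps\psi.
\]
For small $\eps$, the matrix $k+S$ is elliptic, uniformly in $\eps$. Since $\psi$ is radial, $k\nabla\psi=\nabla\psi$, and thus $(k+S)\nabla\underline u=k\nabla v_++\eps V$.

\emph{The second solution.} Let $u_+$ solve the linear problem
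\[
\langle\dot u_+,\varphi\rangle+\int_{\Omega_+}(k+S)\nabla u_+\cdot\nabla\varphi=6\eps\int_\Gamma\chi\varphi,\qquad u_+(0)=v_+(0).
\]
Then $u_+-\underline u$ solves the same problem with right-hand side $\eps\ell$ and initial value zero. Testing with its negative part, and Lemma \ref{lem:reg}(1), give $0\le u_+-\underline u\le C\eps$. In particular, $u_+\le C\eps$ on $\Gamma$. Let $u_\Gamma$ solve the Neumann problem
\[
\dot u_\Gamma-\partial_1^2u_\Gamma=-6\eps\chi,\qquad u_\Gamma(0)=2.
\]
Then $u_\Gamma\ge2-\eps$. Fix $\eps$ so small that $u_\Gamma-u_+\ge1$ on $\Gamma$.

With these fixed functions, define
\[
\Theta(t,x,\xi_+)=\min\Bigl(1,\frac{(\xi_+-v_+(t,x))^+}{\eps\psi(t,x)}\Bigr)
\]
on $\{\psi>0\}$, and $\Theta=0$ elsewhere. Set
\[
k_+=k+\Theta S,\qquad m_+=\frac{6\eps\chi}{u_\Gamma(t,x)-u_+(t,x)}\,\Theta,
\]
together with $k_-=\mathrm{Id}$, $k_\Gamma=1$ and $m_-=m_\Gamma=0$. For $t>T$, take $k_+=\mathrm{Id}$ and $m_+=0$. These coefficients are uniform, because $|S|\le C\eps\psi$ and $\chi\le2\psi$. We have $\Theta=0$ at $\xi_+=v_+$, and $\Theta=1$ at $\xi_+=u_+$ on $\{\psi>0\}$. Hence $(v_+,0,2)$ and $(u_+,0,u_\Gamma)$ are energy solutions with the same initial value. They differ, since $u_+\ge v_++\eps\psi$.
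\end{proof}

We do not determine the best exponent $p_0$. The coefficients in (ii) depend on time, and $m$ is not bounded below. The next example has neither feature, but its transmission coefficient is only locally Lipschitz. It satisfies the assumptions of \cite{Disser} on geometry and coefficients.

\begin{prop}\label{prop:auto}
Let $\Omega_\pm=(0,1)^{d-1}\times\{0<\pm x_d<1\}$, $\Gamma=(0,1)^{d-1}\times\{0\}$ and $k_i=\mathrm{Id}$. There is a smooth function $m\colon\R^2\to[1,2]$ such that the unforced system with $m_+=m_-=m_\Gamma=m(u_+,u_\Gamma)$ has two solutions in $\mathrm E_T$, for some $T>0$, with the same initial value in $\bigcap_{p<\infty}\mathrm L^p$.
\end{prop}

\begin{proof}
Take $u_\pm^0=-\log|x_d|$ and $u_\Gamma^0=0$. For $j=1,2$, let $u^j$ solve the linear system with $m\equiv j$. By symmetry, $u_+^j=u_-^j=a_j(t)$ and $u_\Gamma^j=b_j(t)$ on $\Gamma$.

Without transmission, the bulk solution would be the heat extension of the even $2$-periodic continuation of $-\log|x_d|$. By scaling, its value at $x_d=0$ is $-\frac12\log t+c+o(1)$ as $t\to0$, for a constant $c$. The transmitted flux is $O(t^{-1/8})$ by \eqref{eq:ultra}, and the one-dimensional Neumann heat kernel is $O(t^{-1/2})$. Duhamel's formula thus gives $a_j(t)=-\frac12\log t+c+o(1)$. From $\dot b_j=2j(a_j-b_j)$ we get $b_j(t)=(2j+o(1))\,t\,a_j(t)$. Consequently
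\[
\frac{b_j\,e^{2(a_j-c)}}{2a_j}\longrightarrow j\qquad(t\to0).
\]
For small $T$, the two curves $\{(a_j(t),b_j(t)):0<t\le T\}$ are therefore disjoint. They are closed in $\R^2$, since $a_j(t)\to\infty$. Choose $m$ equal to $j$ on the $j$-th curve.
\end{proof}

\subsection{Further remarks}

\begin{remark}
Theorem \ref{thm:main} holds for bulk-surface systems, that is, without $\Omega_-$. It also holds for finitely many species on each $\omega_i$, provided the unknowns can be ordered so that each diffusion matrix depends only on its own unknown and on preceding ones. The sources may couple all unknowns, subject to Assumption \ref{ass:coef}(4). In Step (4), one applies Proposition \ref{prop:key} to the unknowns in this order. The other steps are unchanged.
\end{remark}

\begin{remark}
For $d\ge3$, the regularity $u_\pm(t)\in W^{1,q}$, $q>d$, obtained in \cite{Disser} fails under our assumptions. The function $v_+$ in the proof of Theorem \ref{thm:Lp}(ii), started at a positive time, is a bounded H\"older continuous solution. By \eqref{eq:gradlow}, its gradient is not in $L^q$ for $q\ge2/(1-\beta)$.
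\end{remark}

\begin{remark}
Ellipticity on the closed range of the initial value cannot be dropped. In the geometry of Proposition \ref{prop:auto}, take $k_+=|u_+|\,\mathrm{Id}$ and $g_+=u_+$, with $m$ and all other sources equal to zero. Then $u_+=0$ and the classical porous medium travelling wave $u_+=(t-x_d)^+$, $t<1$, both solve \eqref{eq:bulk} with initial value zero.
\end{remark}

\end{document}
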